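# The price of independence in interference-coupled wireless queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Load-aware models of wireless networks assume that transmitters are active independently. In a real network, activity is driven by queues that are coupled through interference. A conjecture going back to 1979 says that the independent model nevertheless predicts exactly which traffic can be carried. We prove three results.

1. With Rayleigh fading and n links, the independent model can underestimate the sustainable traffic by a factor of order log n, and never by more.
2. On the collision channel, the conjecture fails for independent Markovian sources, for every n ≥ 3 and in every positive direction.
3. On the collision channel with three Bernoulli sources, the first open case of the classical formulation, the conjecture is true.

## 1. The question and the results

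### Model

There are n links, time is slotted, and link i has a queue Qᵢ(t). The arrival processes Aᵢ(t) ∈ {0,1} have means λᵢ. Throughout, they are stationary, jointly ergodic, and **independent across links**. A source is *Bernoulli* if it is also i.i.d. in time.

Fix access probabilities pᵢ ∈ [0,1] and interference coefficients aᵢⱼ ∈ [0,1]. Let Tᵢ(t) and Jᵢⱼ(t) be independent coins with means pᵢ and aᵢⱼ, independent of the arrivals. Transmissions X, departures D and queues Q satisfy

$$X_i=T_i\mathbf 1\{Q_i>0\},\qquad D_i=X_i\prod_{j\ne i}(1-J_{ij}X_j),\qquad Q(t+1)=Q(t)-D(t)+A(t).$$

The network is *stable* if the laws of Q(t), t ≥ 0, are tight for every initial state. The model covers two standard channels.

- **Rayleigh fading.** Let gᵢⱼ be the mean power that receiver i gets from transmitter j, and let βᵢ be its signal-to-interference target. Independent Rayleigh fading gives exactly this model, with aᵢⱼ = βᵢgᵢⱼ/(gᵢᵢ + βᵢgᵢⱼ).
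- **Collision channel** (slotted ALOHA). Here all aᵢⱼ = 1.

If the links were active independently with probabilities xⱼ, their throughputs would be

$$F_i(x)=x_i\prod_{j\ne i}(1-a_{ij}x_j).$$

The independent model can therefore carry exactly the traffic in

$$\Lambda=\{\lambda\ge0:\ \lambda\le F(x)\text{ for some }x\in[0,1]^n\}.$$

If λ ∈ Λ, then (1−ε)λ is stable with p = x, even if empty links send dummy packets. The question is whether the real network can carry more.

### Previous work

Dhillon, Ganti and Andrews [1] model load in heterogeneous cellular networks by independent activity factors. Their first open problem is to account for the correlations that queues induce. Later analyses typically find the activity factors from the fixed-point equation λ = F(x) and keep independence as an assumption; see [2] and its references.

In the random-access literature, the assertion that the closure of the set of stabilizable rates equals Λ is a long-standing conjecture [3, 4, 5]. For the collision channel, Λ is also the Shannon capacity region without feedback [6]. To my knowledge, the best previous results are these.

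- Equality holds for two links [3, 4], including with multipacket reception [7].
- Anantharam [8] proved it on the collision channel for every n, for one special arrival law that is correlated across users. He left open whether the answer depends on the arrival law.
- Bordenave, McDonald and Proutière [9] proved it asymptotically as n → ∞, for independent Markovian sources and access probabilities of order 1/n.
- Szpankowski [10] characterized stability for fixed p in terms of joint stationary probabilities. This did not decide the conjecture for n = 3.
- Luo and Ephremides [5] deduced it from a further "sensitivity monotonicity" conjecture. Their statement covers arbitrary arrival distributions and "standard" multipacket channels, in which an extra transmitter never helps. Our channels are standard.

See [11, 12] for accounts of the conjecture.

### New results

**Theorem 1 (the gap is Θ(log n)).**

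(a) Every stable network with n ≥ 3 links satisfies λ/(e² ln n) ∈ Λ.

(b) For every large n there is a stable network with n links, Bernoulli sources and all pᵢ = 1, such that λ/C ∉ Λ for C = (ln n)/201.

(c) For infinitely many n, statement (b) holds with C ≥ c ln n / log\* n in a planar multi-tier network with power-law path loss and Rayleigh fading. Here c > 0 is absolute and log\* is the iterated logarithm.

So the equality proposed in [5] fails by an unbounded factor, even for Bernoulli traffic and base stations that simply transmit whenever they have data.

On the collision channel, the outer boundary of Λ consists of the points F(q) with Σqᵢ = 1 [6].

**Theorem 2 (the collision channel).** Let n ≥ 3, qᵢ > 0 and Σqᵢ = 1. There are access probabilities and independent sources for which the collision channel is stable and λ ≥ c′F(q) for some c′ > 1. In particular λ ∉ Λ. Two of the sources are driven by finite irreducible aperiodic Markov chains, and the others are Bernoulli.

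This disproves the conjecture for general independent arrivals and answers Anantharam's question.

**Theorem 3 (three Bernoulli users).** On the collision channel with three Bernoulli sources, stability implies λ ∈ Λ. Hence the closure of the stability region is Λ.

The collision channel with n ≥ 4 Bernoulli sources is not settled here.

## 2. Preliminaries

The dynamics are monotone: with the same coins and arrivals, larger queues stay larger. Removing interference decreases all queues. *Saturating* link k, that is, setting Qₖ ≡ ∞, increases all queues.

We use Loynes' construction [13], possibly with some links saturated. Let Q⁽ᵐ⁾(t) be the state at time t when the unsaturated queues start empty at time t−m. As m → ∞, this increases to a stationary ergodic solution Q\*(t). Each coordinate of Q\* is either always finite or always infinite. If the network is stable and no link is saturated, Q\* is finite.

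For an unsaturated link, the throughput λᵢ\* = E Dᵢ\* satisfies

$$\lambda_i^*\le\lambda_i,\qquad\text{with equality if }Q_i^*\text{ is finite.}\tag{1}$$

Indeed, λᵢ − E Dᵢ⁽ᵐ⁾ = E Qᵢ⁽ᵐ⁺¹⁾ − E Qᵢ⁽ᵐ⁾ ≥ 0, and D⁽ᵐ⁾ → D\*. If Qᵢ\* is finite, then Qᵢ\*(t)/t → 0 in probability, which gives equality.

## 3. Proof of Theorem 1(a)

Let X⁰ be the stationary transmission process with all interference removed. By monotonicity, X\* ≥ X⁰. The coordinates of X⁰ are independent, and E Xⱼ⁰ = λⱼ by (1). Therefore

$$\lambda_i=E\Big[X_i^*\prod_{j\ne i}(1-a_{ij}X_j^*)\Big]\le\prod_{j\ne i}(1-a_{ij}\lambda_j).\tag{2}$$

Put θ = 1/ln n ≤ 1 and xⱼ = 1 − (1−θλⱼ)(1−1/n). For a ∈ [0,1],

$$1-ax_j\ge(1-a\theta\lambda_j)(1-a/n)\ge(1-a\lambda_j)^\theta(1-1/n).$$

With (2), this gives ∏ⱼ≠ᵢ(1−aᵢⱼxⱼ) ≥ λᵢ^θ/e. Also,

$$x_i\ge\max(\theta\lambda_i,1/n)\ge(\theta\lambda_i)^{1-\theta}n^{-\theta}\ge\theta\lambda_i^{1-\theta}/e.$$

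Multiplying the two bounds gives Fᵢ(x) ≥ θλᵢ/e². ∎

## 4. Proof of Theorem 1(b) and (c)

We arrange the links in tiers, each of which jams the next. Under independence, retransmissions grow as a tower of exponentials from tier to tier. In the real network, an occasional pause in arrivals lets the tiers empty one after another.

### The networks

Let C be large. Define s₁ = 16 and sₖ₊₁ = exp(sₖ/4). Then sₖ ≥ 2ᵏ⁺³. Let K be the least index with s_K > exp(201C²). Then K = O(log\* C), so K ≤ C.

We treat two variants together. The *chain* has L = 1 and the *hierarchy* has L = K. Each has K tiers of

$$m=\lceil e^{200LC}\rceil$$

links, so n = Km and ln n ≤ 201LC. Every link has pᵢ = 1. A link in tier k has Bernoulli arrivals of rate 2⁵⁻ᵏC/m.

For i in tier k, call the pair (i,j) *strong* in the following cases:

- in the chain, when j is in tier k−1;
- in the hierarchy, when j is in any of the tiers 1,…,k−1.

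All other pairs are *weak*. Take any coefficients satisfying

$$a_{ij}\ge\tfrac12\ \text{ for strong pairs},\qquad a_{ij}\le\frac1{2Ln^2}\ \text{ for weak pairs}.\tag{3}$$

### The independent model cannot carry λ/C

Suppose λ/C ≤ F(x). Let Sₖ be the sum of the xᵢ over tier k. Then

$$S_1\ge16,\qquad S_k\ge2^{5-k}\exp(S_{k-1}/2).$$

Since exp(sₖ₋₁/4) ≥ 2ᵏ, induction gives Sₖ ≥ sₖ. Thus S_K > exp(201C²) ≥ m. This contradicts xᵢ ≤ 1.

### The real network carries λ

**Quiet frames.** In the chain, frame t consists of slot t+k for the links of tier k. In the hierarchy, it consists of slots Kt+1,…,Kt+K for all links. In both variants, slot Lt+k is the *service slot* of tier k in frame t.

Call a frame *quiet* if every link i, in its slots of that frame, has no arrival and has Jᵢⱼ = 0 for all weak pairs (i,j). Different frames involve disjoint random variables. The total arrival rate is at most 32C, so by (3) a frame is quiet with probability

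$$\sigma\ge\tfrac12e^{-64LC}.$$

Put u = 16LC/(mσ). For large C,

$$u\le\tfrac1{32},\qquad 2^K\cdot64mu^2\le2^{K+16}L^2C^2e^{-72LC}\le\tfrac12.\tag{4}$$

Index the quiet frames by ν, and define the following.

- αᵢ(ν) is the number of arrivals to i between quiet frames ν−1 and ν.
- yᵢ(ν) is the queue of i just after its service slot in quiet frame ν.
- gₖ(ν) is the indicator that yᵢ(ν) = 0 throughout tiers 1,…,k. We set g₀ ≡ 1.

If gₖ₋₁(ν) = 1, all strong interferers of tier k are silent in its service slot. Hence, for i in tier k,

$$y_i(\nu)\le\big(y_i(\nu-1)+\alpha_i(\nu)-g_{k-1}(\nu)\big)^+.\tag{5}$$

**Each link receives few packets.** Condition on frame 0 being quiet, so that the vectors α(ν), ν ∈ ℤ, are i.i.d. Summing over the number of intervening frames gives

$$Ez^{\alpha_i}=\frac{\sigma}{1+\sigma-(1-\lambda_i+\lambda_iz)^L},\qquad E\alpha_i=L\lambda_i/\sigma\le u.$$

At z = 1/(4u) we have (1−λᵢ+λᵢz)ᴸ ≤ e^{σ/4} ≤ 1+σ/2, so E z^{αᵢ} ≤ 2.

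Write Σ_ℓ for a sum over the ℓ indices ending at ν. If Σ_ℓ αᵢ ≥ r := ⌊ℓ/2⌋+2, then also Σ_{2r−3} αᵢ ≥ r. Markov's inequality therefore gives

$$P\big(\exists\ell\ge1:\ \Sigma_\ell\,\alpha_i\ge\lfloor\ell/2\rfloor+2\big)\le\sum_{r\ge2}2^{2r-3}(4u)^r\le64u^2.\tag{6}$$

**A stationary majorant.** Set ĝ₀ ≡ 1. Define successively, for i in tier k,

$$\hat y_i(\nu)=\sup_{\ell\ge0}\Sigma_\ell(\alpha_i-\hat g_{k-1}),\qquad\hat g_k=\hat g_{k-1}\mathbf 1\{\hat y_i=0\text{ for all }i\text{ in tier }k\}.$$

These sequences are stationary and ergodic. Let εₖ = P(ĝₖ = 0).

By the maximal ergodic inequality applied to 1−ĝₖ₋₁, outside an event of probability 2εₖ₋₁ we have

$$\Sigma_\ell\,\hat g_{k-1}\ge\lfloor\ell/2\rfloor+1\qquad\text{for every }\ell\ge1.$$

If this holds and the event in (6) occurs for no link of tier k, then ĝₖ(ν) = 1. Thus

$$\varepsilon_k\le2\varepsilon_{k-1}+64mu^2.$$

By (4), all εₖ ≤ 1/2. So αᵢ − ĝₖ₋₁ has negative mean. Consequently ŷᵢ is finite, and the forward partial sums of αᵢ − ĝₖ₋₁ tend to −∞. These almost sure properties are shift invariant, so they also hold without conditioning on frame 0.

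**Arbitrary initial states.** Suppose gₖ₋₁ ≥ ĝₖ₋₁ from some index ν₀ on. This is trivially true for k = 1. Iterating (5) gives, for i in tier k,

$$y_i(\nu)\le\max\Big\{\hat y_i(\nu),\ y_i(\nu_0)+\sum_{\nu_0<l\le\nu}(\alpha_i(l)-\hat g_{k-1}(l))\Big\}.$$

The second term tends to −∞. So eventually yᵢ ≤ ŷᵢ on tier k and gₖ ≥ ĝₖ. By induction this holds for all tiers.

After an almost surely finite time, Qᵢ(t) is therefore at most the latest value of ŷᵢ plus the arrivals since then. This bound is finite, and its law is periodic in t. Hence the network is stable.

For (b), take the chain with C = (ln n)/201. Add isolated links without traffic to reach exactly n links.

### Realization in the plane

Place the base stations of the hierarchy at any distinct points, and let γ be the path-loss exponent. Give tier k the power M⁻²ᵏ and a target βₖ ≥ 1. Put each user of tier k at distance (βₖM)^{−1/γ} from its own station.

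For a user i in tier k and another station j in tier k′, at distance dᵢⱼ,

$$\beta_kg_{ij}/g_{ii}=M^{2(k-k')-1}d_{ij}^{-\gamma}.$$

As M → ∞, this tends to ∞ if k′ < k and to 0 otherwise. So (3) holds for large M. Since C ≥ (ln n)/(201K) and K = O(log\* n), this proves (c). ∎

In this realization every user is served by its nearest station. With βₖ = M²ᵏ, that station is also its strongest in mean power.

## 5. Proof of Theorem 2

We give two links nearly periodic traffic with slightly different periods. Although their sources are independent, the two links turn out to be almost never idle together. This negative correlation takes the throughput outside Λ.

First, c′F(q) ∉ Λ whenever c′ > 1, because

$$\sum_iq_i\ln F_i(x)=\sum_i\big[q_i\ln x_i+(1-q_i)\ln(1-x_i)\big]$$

is maximized at x = q.

Order the links so that q₁ ≤ q₂ ≤ … ≤ qₙ, and put oᵢ = qᵢ/(1−qᵢ). Then o₁, o₂ < 1. Since q₁+q₂ ≤ 2/3, also o₁o₂ ≤ 1/4.

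For k ≥ 3 set pₖ = qₖ, and let s = ∏ₖ≥₃(1−qₖ). **In Steps 1–4 the links k ≥ 3 are saturated.** Write rᵢ = pᵢ/(1−pᵢ) and w = (1−p₁)(1−p₂).

### Step 1. The target

Suppose links 1 and 2 were idle (had empty queues) with probabilities y₁ and y₂, and never simultaneously. The law of (X₁,X₂) would satisfy

$$P_{00}=w(1+r_1y_1+r_2y_2),\quad P_{10}=wr_1(1-y_1+r_2y_2),\quad P_{01}=wr_2(1-y_2+r_1y_1),$$

and P₁₀P₀₁ − P₀₀P₁₁ = p₁p₂y₁y₂.

For small y₁, y₂, choose r₁, r₂ so that P₁₀ = o₁P₀₀ and P₀₁ = o₂P₀₀. This is possible by the implicit function theorem, since at y₁ = y₂ = 0 the equations read rᵢ = oᵢ. The throughputs of all n links would then be cF(q), where

$$c=P_{00}(1+o_1)(1+o_2)=1+p_1p_2y_1y_2/P_{00}.\tag{7}$$

Fix y₂ = y ∈ (0, 1/100] so small that, for all y₁ ∈ [0,y],

$$o_i/2\le r_i\le1,\qquad3r_1r_2\le4/5.$$

Let δ = 1/M for a large integer M, and set y₁ = δ^{3/2}. By (7), c−1 is at least a positive constant times δ^{3/2}. We will reach the target with error O(δ²). Implied constants depend only on q and y.

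### Step 2. The sources

Let N be a multiple of M, chosen large after δ. Below, o(1) refers to N → ∞. Put N₁ = (1−δ)N and N₂ = N.

Source i ∈ {1,2} runs in cycles whose lengths are i.i.d. uniform on {Nᵢ, Nᵢ+1}. It emits one packet in each of the first

$$b_i=\lceil cF_i(q)(N_i+\tfrac12)\rceil$$

slots of a cycle. Its position in the cycle is a finite irreducible aperiodic Markov chain. Its rate satisfies 0 ≤ λᵢ − cFᵢ(q) = O(1/N).

Consider the stationary solution Q\*, and let Iᵢ = 1{Qᵢ\* = 0}. A *period* of link i is one of its cycles, shifted one slot later. The idle slots of a period form a terminal segment. If this segment is nonempty, at least bᵢ packets departed during the period.

Conditional on all arrivals and all past coins, link 1 has a departure with probability

$$swr_1(1-I_1)(1+r_2I_2)\le swr_1(1-I_1+r_2I_2).\tag{8}$$

The symmetric formula holds for link 2. Call a period *regular* if its departures exceed the sum of these conditional probabilities by at most N^{2/3}. By Chebyshev's inequality for martingales, each period is regular with probability 1−o(1), conditionally on the arrivals.

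Now measure time in units of N slots. In a regular period of link 1, let u be its own idle time and V the idle time of link 2. Comparing b₁ with (8) gives

$$u>0\ \Longrightarrow\ u\le(1-\delta)(y_1-r_2y)+r_2V+o(1).\tag{9}$$

In a regular period of link 2, let v be its own idle time and U the idle time of link 1. In the same way,

$$v\le y+r_1U+o(1).\tag{10}$$

### Step 3. Simultaneous idleness is rare

**Claim.** For small δ and then large N, we have z := P(I₁ = I₂ = 1) ≤ 7δ².

Consider a time window of length M/2. It is covered by M consecutive periods of link 1. The argument below uses a number of nearby periods that does not depend on N. With probability 1−o(1) they are all regular, and we work on that event.

*Bounding the idle times.* A period of link 1 has length at most 1, while the idle segments of link 2 end at least 1 apart. So V is at most the largest v among the periods of link 2 that it meets. A period of link 2 meets at most three periods of link 1. Hence (9) and (10) give

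$$u\le y_1+r_2y\delta+\tfrac45u'+o(1),$$

where u′ is the largest idle time of link 1 at most two periods away.

Iterate this h times, starting from u′ ≤ 1. We obtain u ≤ 5(y₁+r₂yδ) + (4/5)ʰ + o(1). Taking δ small, then h large, then N large, we get throughout and next to the window

$$u\le6r_2y\delta\le\delta,\qquad v\le\ell:=y+\delta/2.\tag{11}$$

*Most periods have no overlap.* Let a period of link 1 end at time τ, inside the period (t′,t] of link 2. Suppose t′+δ ≤ τ ≤ t−δ. There are two cases.

- If τ ≤ t−ℓ, then by (11) the idle segment of link 1 lies in (t′, t−ℓ]. Link 2 is busy there.
- If τ > t−ℓ, then link 2 is idle for at most τ−t+ℓ between t′ and τ. The part of link 1's period before t′ has length at most t−τ−δ+o(1). Therefore V ≤ ℓ−δ+o(1) = y−δ/2+o(1). The right side of (9) is then at most y₁ + r₂δ(y−1/2) + o(1) < 0. So u = 0.

Thus both links can be idle together only in periods of link 1 that end within δ of a period boundary of link 2.

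*Counting.* The phase of τ relative to link 2 moves by −δ+o(1) from one period to the next. Among M consecutive periods, at most three are therefore exceptional. By (11), each contributes at most δ of simultaneous idleness. Dividing by the window length M/2 and using stationarity gives z ≤ 6δ²+o(1). This proves the claim.

### Step 4. Throughputs

Put Δᵢ = E Iᵢ − yᵢ. By (1) and (8),

$$swr_1\big(1-EI_1+r_2(EI_2-z)\big)\le\lambda_1=swr_1(1-y_1+r_2y_2)+O(1/N).$$

So Δ₁ ≥ r₂Δ₂ − O(δ²), and symmetrically Δ₂ ≥ r₁Δ₁ − O(δ²). Since r₁r₂ ≤ 4/15, both Δᵢ ≥ −O(δ²).

In particular E Iᵢ > 0, so Q₁\* and Q₂\* are finite. Moreover,

$$P(X_1=X_2=0)=w(1+r_1EI_1+r_2EI_2+r_1r_2z)\ge P_{00}-O(\delta^2).$$

Each saturated link k therefore has throughput at least cFₖ(q) − O(δ²). For small δ this exceeds c′Fₖ(q), where c′ = (1+c)/2 > 1.

### Step 5. Stability

Now give each link k ≥ 3 Bernoulli arrivals of rate c′Fₖ(q), and let Q\* denote the stationary solution with no link saturated. By monotonicity, Q₁\* and Q₂\* are finite. If some Qₖ\* with k ≥ 3 were infinite, its throughput would be at least the one found in Step 4. That exceeds λₖ, contradicting (1). So Q\* is finite.

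Let Qˣ start from an arbitrary state x at time 0. Define two events on the slots −H,…,−1:

- G: the arrivals in these slots total at least x in every coordinate;
- E: all coins Tᵢ in these slots are zero.

On G∩E we have Q\*(t) ≥ Qˣ(t) for all t ≥ 0. The event E has positive probability and is independent of (G, Qˣ). Hence

$$\sup_{t\ge0}P(|Q^x(t)|>R)\le P(G^c)+P(|Q^*(0)|>R)/P(E).$$

Let R → ∞ and then H → ∞. This proves stability. ∎

## 6. Proof of Theorem 3

The main point is that Bernoulli sources cannot produce the negative correlation used above. Harris's inequality, used in [8], does not apply directly, because two links never depart in the same slot. We use instead a standard consequence of stationarity, familiar from Donsker–Varadhan theory and Yau's relative entropy method [14, 15].

**Lemma 4.** Let 𝒦 be a Markov kernel on a countable set, with stationary law π. For every positive function μ,

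$$\sum_y\pi(y)\frac{(\mu\mathcal K)(y)}{\mu(y)}\ge1.$$

*Proof.* We may assume the sum is finite. Let (Y₀,Y₁) be one stationary step. Put h = π/μ and Δ = ln h(Y₁) − ln h(Y₀). Then

$$Ee^\Delta\le\sum_{x,y}\mu(x)\mathcal K(x,y)h(y),$$

which is the sum in the statement. In particular EΔ⁺ < ∞.

If ln h is truncated to [−R,R], the corresponding increment has mean zero by stationarity. Its positive and negative parts increase to those of Δ as R → ∞. Hence EΔ = 0, and Jensen's inequality gives E e^Δ ≥ 1. ∎

**Lemma 5.** On the three-link collision channel, saturate link 3 and let sources 1 and 2 be Bernoulli. In the stationary solution Q\*, Cov(X₁,X₂) ≥ 0.

*Proof.* If Qᵢ\* is infinite for i = 1 or 2, then Xᵢ = Tᵢ and the covariance is zero. So assume both queues are finite.

The post-departure state R = Q\* − D\* is a stationary Markov chain on ℕ². One step consists of arrivals followed by departures. Put Bᵢ = 1{Rᵢ > 0} and σᵢ = E Bᵢ. Then

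$$\operatorname{Cov}(X_1,X_2)=p_1p_2(1-\lambda_1)(1-\lambda_2)\operatorname{Cov}(B_1,B_2).$$

We may assume σ₁, σ₂ > 0, which implies λ₁, λ₂ > 0. Define

$$s=1-p_3,\qquad Z_i=B_i/\sigma_i-1,\qquad\xi_i=EX_i=p_i\big(\lambda_i+(1-\lambda_i)\sigma_i\big).$$

Then E Zᵢ = 0, and ξᵢ ≥ λᵢ by (1).

Apply Lemma 4 with μ(y) = σ₁^{y₁}σ₂^{y₂}, regarding Bᵢ and Zᵢ as functions of y. The arrival step maps μ to μf₁f₂, where fᵢ = 1+λᵢZᵢ. Since pᵢBᵢfᵢ = ξᵢ(1+Zᵢ), we have

$$g_i:=f_i(1-p_iB_i)=1-\xi_i-(\xi_i-\lambda_i)Z_i.$$

Let {i,j} = {1,2}. Link i departs with probability spᵢBᵢ(1−pⱼBⱼ). Its departures remove mass μ(y)sξᵢ(1+Zᵢ)gⱼ from y, and they bring in mass μ(y)sξᵢgⱼ from y+eᵢ. Therefore

$$\frac{\mu\mathcal K}{\mu}=f_1f_2-s\xi_1Z_1g_2-s\xi_2Z_2g_1.$$

Taking stationary expectations, Lemma 4 gives

$$\big[\lambda_1\lambda_2+s\xi_1(\xi_2-\lambda_2)+s\xi_2(\xi_1-\lambda_1)\big]\,E[Z_1Z_2]\ge0.$$

The bracket is positive, so Cov(B₁,B₂) ≥ 0. ∎

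We finish using the dominant-system method of [4] and the ranking of queues from [16].

*Proof of Theorem 3.* Suppose the network is stable. If at most one λᵢ is positive, then λ ∈ Λ trivially.

Otherwise, consider the links with λᵢ > 0. They all have pᵢ > 0. At most one has pᵢ = 1, since two such links, once both nonempty, would collide forever. Relabel so that link 3 maximizes λᵢ(1−pᵢ)/pᵢ among them. Then λ₃ > 0 and p₃ < 1.

Saturate link 3, and let λ\* be the resulting stationary throughput vector.

**First, λ₃\* ≥ λ₃.** Start the saturated system at time 0 with queues 1 and 2 empty. By monotonicity, D₃(t) ≤ D₃⁽ᵐ⁾(t) for t ≥ m. The ergodic theorem, followed by m → ∞, shows that the long-run success rate of link 3 is at most λ₃\*.

If λ₃\* < λ₃, the partial sums of A₃ − D₃ tend to +∞. For some H they then stay above −H forever with positive probability. On that event, the real network started from (0,0,H) never empties queue 3. It agrees with the saturated system, and Q₃ → ∞. This contradicts stability.

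**Second, λᵢ\* ≥ λᵢ for i = 1, 2.** If Qᵢ\* is finite, this is (1). If it is infinite, then λᵢ > 0 and Xᵢ = Tᵢ, so

$$\lambda_i^*\frac{1-p_i}{p_i}=P(X=0)=\lambda_3^*\frac{1-p_3}{p_3}\ge\lambda_3\frac{1-p_3}{p_3}\ge\lambda_i\frac{1-p_i}{p_i}.$$

The middle terms are positive. Hence pᵢ < 1 and λᵢ\* ≥ λᵢ.

**Finally, λ\* ∈ Λ.** Let P_{ab} be the stationary law of (X₁,X₂). Then

$$\lambda^*=\big((1-p_3)P_{10},\ (1-p_3)P_{01},\ p_3P_{00}\big),$$

and P₀₀ > 0. Put x₁ = P₁₀/(P₀₀+P₁₀) and x₂ = P₀₁/(P₀₀+P₀₁). Direct substitution gives λ\* = cF(x₁,x₂,p₃), where

$$c=P_{00}+P_{10}+P_{01}+\frac{P_{10}P_{01}}{P_{00}}=1-\frac{\operatorname{Cov}(X_1,X_2)}{P_{00}}.$$

By Lemma 5, c ≤ 1. Hence λ ≤ λ\* ≤ F(x₁,x₂,p₃), so λ ∈ Λ. ∎

## 7. What remains open

The conjecture remains open on the collision channel with n ≥ 4 Bernoulli sources. Theorem 2 shows that any proof must use the time structure of the arrivals, since independence across users is not enough. Theorem 1 is a worst-case statement, and it does not determine the error of the independent model in a typical Poisson deployment.
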